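\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\S{\mathbb{S}}
\def\M{\mathfrak{M}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\def\d{\,{\rm d}}

\title{Schoenberg functions on the rational points of a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg and Porcu proved that a continuous function $f$ on $[-1,1]\times G$,
for which $f(\xi\cdot\eta,u^{-1}v)$ is a positive definite kernel on
$\S^d\times G$, is an ultraspherical series whose coefficients are positive
definite on the locally compact group $G$. We show that for $d\ge5$ it is
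enough to have positivity at the points of $\S^d$ with rational coordinates,
or even with coordinates in any one subring $R\ne\Z$ of $\Q$, such as the
binary fractions. The function need only be defined for $x\in R$, it is
subject to no regularity assumption, and $G$ is any group. The expansion is
unchanged, apart from two terms supported at $x=\pm1$. The bound $d\ge5$ is
optimal for every $R$. We also determine the class for the rational sphere of
dimension four, where the coefficients acquire a $2$-adic variable.
\end{abstract}

MSC: Primary 43A35, Secondary 11E25, 33C55

{\bf Keywords}: Positive definite functions; Rational points; Automatic
continuity; Sums of squares

\section{Introduction}

Let $\S^d$ be the unit sphere of $\R^{d+1}$, and let $c_n(d,x)$ be the
ultraspherical polynomials of $\S^d$, normalized by $c_n(d,1)=1$.
Schoenberg \cite{S} showed that the continuous functions $f$ making
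$f(\xi\cdot\eta)$ positive definite on $\S^d$ are the series
$\sum b_nc_n(d,x)$ with non-negative summable coefficients. Motivated by
space-time covariances, Berg and Porcu \cite[Theorem 3.3]{BP} added a variable
from a locally compact group $G$ with neutral element $e$. For a continuous
$f:[-1,1]\times G\to\C$ they proved that all the matrices
\begin{equation}\label{eq:pd}
\left[f(\xi_k\cdot\xi_l,u_k^{-1}u_l)\right]_{k,l=1}^m,\qquad
\xi_k\in\S^d,\ u_k\in G,
\end{equation}
are positive semidefinite if and only if
\begin{equation}\label{eq:BP}
f(x,u)=\sum_{n=0}^\infty\varphi_n(u)c_n(d,x),\qquad
\sum_{n=0}^\infty\varphi_n(e)<\infty,
\end{equation}
with continuous positive definite functions $\varphi_n$ on $G$, which they
call Schoenberg functions.

In this paper we discard the continuity of $f$ and all but countably many
points of the sphere. We assume \eqref{eq:pd} only for $\xi_k$ with coordinates
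in a subring $R\neq\Z$ of $\Q$. The rings $\Z[1/2]$ and $\Z[1/10]$ correspond
to points with terminating binary or decimal coordinates. Either change alone
leaves some analysis available, but after both there is neither a limit to take
nor an integral defining the $\varphi_n$. In low dimensions the theorem does
break down: the function which is $1$ at fractions with odd numerator and odd
denominator, and $0$ at all other fractions, is positive definite on the
rational points of $\S^4$.

Our main result, Theorem~\ref{thm:main}, says that nothing of this kind exists
for $d\ge5$. Formula \eqref{eq:BP} then holds at every $x\in R$ with $-1<x<1$,
and the deviation at $x=\pm1$ is described completely.
Theorem~\ref{thm:four} shows that on the rational points of $\S^4$ the prime
$2$ accounts for the whole failure.

Let us compare this with earlier work. The theorem of \cite{BP} has been
extended to Gelfand pairs in \cite{BPP,B}, and Guella and Menegatto \cite{GM}
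replaced $G$ by an arbitrary set. These papers keep the whole sphere, or
homogeneous space, and continuity on it. Our last step, from a continuous
function to its expansion, is the reduction to Schoenberg's theorem used in
\cite{GM}. When positivity holds in all dimensions at once, Christensen and
Ressel \cite{CR} removed the continuity assumption, and the two terms at
$\pm1$ appear in their work. Damase and Pascoe \cite{DP}, with floating point
arithmetic as one motivation, study functions given only on a subset of the
line, under a hypothesis on completions of partially defined matrices. We make
no such hypothesis and we work in one fixed dimension. We know of no earlier
description of the positive definite functions on the rational points of a
sphere of fixed dimension $d\ge2$. The $2$-adic argument behind the
counterexample is familiar from rational distance graphs and colourings, see
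\cite{Ch,GZ}.

The proof has three steps. By a theorem of Mordell, the inner products of a
point with two suitable points of a great circle can be prescribed freely, and
Bessel's inequality then shows that $f$ is close in mean square to a step
function. Next, the equidistribution of lattice points on spheres produces a
continuous $h$ such that $f-h$ is positive definite and has mean square zero.
Finally, lattice points on a parallel of the sphere show that $f-h$ vanishes at
each $x\ne\pm1$. The idea of extracting regularity from inner products between
two families of vectors is found in Lafforgue's work \cite{L}, and the second
step is an arithmetic counterpart of the decomposition of measurable positive
definite functions in \cite{Cr}.

Section 2 collects the facts about sums of squares that we use. The results
are stated in Section 3 and proved in Section 4. The additional arguments for
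dimension four and the counterexamples are in Section 5.

\section{Background}

A kernel is positive definite if and only if it has the form
$\langle V(\xi),V(\eta)\rangle$ for a map $V$ into a Hilbert space. For a
commutative ring $A$ we put
$$
\S^d(A)=\{\xi\in A^{d+1}\mid \xi\cdot\xi=1\},
$$
and $\e_0,\ldots,\e_d$ is the standard basis. The invariant probability
measure on $\S^d$ is denoted by $\mu_\infty$. We write $r_s(n)$ for the number
of $m\in\Z^s$ with $m\cdot m=n$, $\phi$ for Euler's function and $\sigma$ for
the sum of divisors. The following results are classical.

\begin{enumerate}
\item[(A1)] (Mordell \cite{Mo1,Mo2}) A positive definite symmetric $2\times2$
matrix with integer entries is the Gram matrix of two vectors in $\Z^5$. It is
the Gram matrix of two vectors in $\Z^4$ if its determinant is not of the form
$4^i(8j+7)$, i.e., if minus the determinant is not a square in $\Q_2$.

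\item[(A2)] (\cite{Gr,Ma}) Let $s\ge5$. Then $r_s(n)\asymp n^{s/2-1}$. For
fixed $K\in\N$, $a\in\Z^s$ and $\alpha$ continuous on $\S^{s-1}$, as
$n\to\infty$,
$$
\sum_{\substack{m\cdot m=n\\ m\equiv a\ (K)}}\alpha(m/\sqrt n)
=n^{s/2-1}\Big(\frac{\pi^{s/2}}{\Gamma(s/2)}\prod_p\delta_p
\int\alpha\d\mu_\infty+o(1)\Big).
$$
Here $\delta_p$ is the limit for $j\to\infty$ of $p^{-j(s-1)}$ times the number
of $m$ modulo $p^j$ with $m\cdot m\equiv n\ (p^j)$ and $m\equiv a$ modulo the
$p$-part of $K$.

\item[(A3)] (\cite[Chapter 11]{Iw}) A subgroup $L\subset\Z^s$ of rank
$\varrho\ge4$ contains $O_L(n^{\varrho/2}/\phi(n))$ vectors with $m\cdot m=n$.

\item[(A4)] (\cite{Gr}) If $n'$ is the odd part of $n$, then
$r_4(n)\ge8\sigma(n')$. Every element of $\Z_p$ is a sum of four squares in
$\Z_p$, and for odd $p$ the number $-1$ is a sum of three. If $m\in\Z_2^4$ has
an odd coordinate, then $8\nmid m\cdot m$. In particular the sum of four
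squares is anisotropic over $\Q_2$.
\end{enumerate}

From now on $R\ne\Z$ is a subring of $\Q$ containing $1$. Let $U$ be the
infinite multiplicative semigroup of positive integers which are invertible in
$R$, and put
$$
I_R=R\cap[-1,1],\qquad \widehat R=\prod_{p\notin U}\Z_p,\qquad
T=[-1,1]\times\widehat R .
$$
For $R=\Q$ the ring $\widehat R$ is zero and $T=[-1,1]$. The components of
$x\in T$ are written $x_\infty$ and $x_p$, and $I_R$ is embedded diagonally in
$T$. We give $T$ the product of Lebesgue measure and Haar probability measure,
with $L^2$-norm $\|\cdot\|_2$. For a function $F$ on $I_R$ and $N\in U$ let
$$
\|F\|_N^2=\frac1N\sum_{t=-N}^N|F(t/N)|^2 .
$$
Clearly $\|F\|_N\le\sqrt c\,\|F\|_{cN}$ for $c\in U$, and
$\|F\|_N\to\|F\|_2$ as $N\to\infty$ in $U$ if $F$ is Riemann integrable on $T$.

Let $d\ge4$. Then $\S^d(R)$ is embedded diagonally in the compact space
$$
X=\S^d\times\S^d(\widehat R).
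$$
By (A4) the map $\xi\mapsto\xi\cdot\e_0$ takes $\S^d(R)$ onto $I_R$ and $X$
onto $T$. Let $\mu_p$ be the probability measure on $\S^d(\Z_p)$ proportional
to $|2\xi_i|_p^{-1}\prod_{j\ne i}{\rm d}\xi_j$ on each chart $\xi_i\ne0$. The
measure $\mu=\mu_\infty\times\prod_{p\notin U}\mu_p$ has full support and is
invariant under the compact group
$\mathcal O=O(d+1,\R)\times O(d+1,\widehat R)$. For $N\in U$ let $\mu^N$ be the
uniform probability measure on $\S^d\cap N^{-1}\Z^{d+1}$.

\begin{lemma}\label{lem:X}
As $N\to\infty$ in $U$, the measures $\mu^N$ converge weakly to $\mu$ on $X$.
The orbits of $\mathcal O$ in $X$ are open. Hence they are finite in number and
each of them meets $\S^d(R)$.
\end{lemma}

\begin{proof}
Apply (A2) with $n=N^2$, with $K$ free of prime factors from $U$, and with $Na$
in place of $a$. For $p\mid K$ the number $N$ is a $p$-adic unit, so $\delta_p$
is the same as for $N=1$ and is proportional to the $\mu_p$-measure of the class
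of $a$. Division by $r_{d+1}(N^2)$ gives the first assertion.

Let $\xi,\eta\in\S^d(\Z_p)$. For odd $p$, one of the vectors $\xi\pm\eta$ has a
unit as squared length. For $p=2$ and $\xi\equiv\eta\pmod4$, this is true of the
integral vector $(\xi+\eta)/2$. The reflection in that vector is integral and
maps $\xi$ to $\eta$ or $-\eta$.
\end{proof}

\section{Main Results}

\begin{defn}
Let $G$ be any group. We denote by $\mathcal P(\S^d(R),G)$ the set of all
functions $f:I_R\times G\to\C$ for which the matrices \eqref{eq:pd} with
$\xi_k\in\S^d(R)$ are positive semidefinite. For trivial $G$ we write
$\mathcal P(\S^d(R))$.
\end{defn}

No continuity is required here, nor of a positive definite function on $G$.
We write $\chi$ for the indicator function of $\{-1,1\}$.

\begin{thm}\label{thm:main}
Let $d\ge5$, let $R\ne\Z$ be a subring of $\Q$ and let $G$ be a group. A
function $f:I_R\times G\to\C$ belongs to $\mathcal P(\S^d(R),G)$ if and only if
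\begin{equation}\label{eq:main}
f(x,u)=\sum_{n=0}^\infty\varphi_n(u)c_n(d,x)
+\big(\psi_0(u)+x\psi_1(u)\big)\chi(x),
\end{equation}
where $\psi_0,\psi_1$ and the $\varphi_n$ are positive definite on $G$ and
$\sum\varphi_n(e)<\infty$. These functions are unique, and the series converges
uniformly on $[-1,1]\times G$. If $G$ is a topological group and $f(1,\cdot)$
is continuous at $e$, then $\psi_0,\psi_1$ and all $\varphi_n$ are continuous.
\end{thm}

If $f$ is the restriction of a continuous function, then $\psi_0=\psi_1=0$,
and we recover \cite[Theorem 3.3]{BP} for $d\ge5$. In general the series in
\eqref{eq:main} does not depend on $d$, because it is determined by the values
of $f$ for $x\ne\pm1$. Applying \cite[Theorem 3.10]{BP} to it, with $G$
discrete, we get the following.

\begin{cor}
A function belongs to $\mathcal P(\S^d(R),G)$ for all $d$ if and only if it has
the form \eqref{eq:main} with $x^n$ in place of $c_n(d,x)$.
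\end{cor}

The dimension in Theorem~\ref{thm:main} cannot be lowered.

\begin{prop}\label{prop:sharp}
For every $R\ne\Z$ there is $f\in\mathcal P(\S^4(R))$ which does not agree on
$R\,\cap\,]{-1},1[$ with any continuous function on $]{-1},1[$. For $R=\Q$ one
can choose $f$ so that this is already true on the set of inner products
$\ne\pm1$ of points in $\S^1(\Q)$. Thus \eqref{eq:main} describes the positive
definite kernels $f(\xi\cdot\eta,u^{-1}v)$ on $\S^d(\Q)\times G$ precisely when
$d\ge5$.
\end{prop}

For $A=\Z_2$ or $A=\Q_2$ let $\mathcal P_c(\S^4(A),G)$ consist of the functions
$A\times G\to\C$ which are continuous in the first variable and make all
matrices \eqref{eq:pd} with $\xi_k\in\S^4(A)$ positive semidefinite.

\begin{thm}\label{thm:four}
Let either $R=\Q$ and $A=\Q_2$, or $1/2\notin R\ne\Z$ and $A=\Z_2$. A function
$f:I_R\times G\to\C$ belongs to $\mathcal P(\S^4(R),G)$ if and only if
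$$
f(x,u)=\sum_{n=0}^\infty\varphi_n(x,u)c_n(4,x)
+\big(\psi_0(u)+x\psi_1(u)\big)\chi(x),
$$
where $\varphi_n\in\mathcal P_c(\S^4(A),G)$, $\sum\varphi_n(1,e)<\infty$, and
$\psi_0,\psi_1$ are positive definite on $G$. These functions are unique and
the series converges uniformly.
\end{thm}

\begin{rem}{\rm
We do not determine the classes for $d=2,3$, nor for $d=4$ when
$1/2\in R\ne\Q$. Since $\S^3(\Q)$ is the group of rational unit quaternions,
the case $d=3$ is a question about characters of that group, cf.\ \cite{BBHP}.
The proofs below use no such results.}
\end{rem}

\section{Proofs}

Up to and including Proposition~\ref{prop:scalar} we assume that
$$
d\ge5,\qquad\mbox{or}\qquad d=4\ \mbox{ and }\ 1/2\notin R,
$$
and we fix $f\in\mathcal P(\S^d(R))$ with $f(1)\le1$. Then $f$ is real,
$|f|\le1$, and $f(\xi\cdot\eta)=\langle V(\xi),V(\eta)\rangle$ for vectors
$V(\xi)$ spanning a dense subspace of a real Hilbert space $H$. The clauses
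about $d=4$ are not needed for Theorem~\ref{thm:main}.

We begin with an elementary estimate. Put
$\Theta(k)=\prod_{p\mid k}(1+p^{-2/3})$. For every fixed $j\in\N$ we have
\begin{equation}\label{eq:Theta}
\sum_{t^2<n}\Theta(n-t^2)^j\ll\sqrt n .
\end{equation}
Indeed, $\Theta(k)^j\ll\sum q^{-3/5}$, summed over squarefree $q\mid k$. If such
a $q\le n$ has $i$ prime factors, then it divides $n-t^2$ for at most
$2^i(2\sqrt n/q+1)$ values of $t$, and $2^i\ll q^{1/20}$.

\begin{lemma}\label{lem:dom}
Let $s\ge5$, or $s=4$ and $1/2\notin R$. Let $0<r\in R$, $x_0\in R$,
$0\ne a\in R^s$, and choose $c\in U$ with $cx_0\in\Z$ and $ca\in\Z^s$. For
$N\in U$ with $rN^2\in\Z$ put
$Y_N=\{\omega\in N^{-1}\Z^s\mid\omega\cdot\omega=r\}$. There is a constant $C$,
independent of $N$, such that every function $F$ on $I_R$, extended by zero,
satisfies
$$
\frac1{|Y_N|}\sum_{\omega\in Y_N}|F(x_0+\omega\cdot a)|\le C\|F\|_{cN}.
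$$
\end{lemma}

\begin{proof}
Put $b=ca$, $B=b\cdot b$ and $n=rN^2$. Let $\mathcal N(t)$ be the number of
$m\in\Z^s$ with $m\cdot m=n$ and $m\cdot b=t$. By the Cauchy--Schwarz inequality
it suffices to prove
\begin{equation}\label{eq:second}
\sum_t\mathcal N(t)^2\ll r_s(n)^2/\sqrt n .
\end{equation}
We have $\mathcal N(t)=0$ for $t^2>Bn$ and $\mathcal N(t)\le1$ for $t^2=Bn$. Let
$k=Bn-t^2>0$.

If $s\ge5$, then $m\mapsto Bm-tb$ maps the solutions injectively to vectors of
squared length $Bk$ in $\Z^s\cap b^\perp$. By (A3) and $k/\phi(k)\ll\Theta(k)$ we
get $\mathcal N(t)\ll n^{(s-3)/2}\Theta(k)$. Now \eqref{eq:second} follows from
\eqref{eq:Theta} and (A2).

If $s=4$, the quaternion product $m\mapsto m\overline b$ shows that
$\mathcal N(t)\le r_3(k)$. Since $N$ is odd, the power of $2$ in $n$ is fixed,
so $r_4(n)\gg n^2/\phi(n)$ by (A4). Then \eqref{eq:second} follows from
Lemma~\ref{lem:r3} below, applied to $Bn$.
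\end{proof}

Let $M>1$ be a square in $U$, and put $\tau=2/M$ and $D=M^2-1$. We consider
sequences $z=(z_j)_{j\in\Z}$ in $R$ with
\begin{equation}\label{eq:rec}
z_{j+1}+z_{j-1}=\tau z_j .
\end{equation}
The number
$$
Q(z)=D(1-z_j^2)-(Mz_{j+1}-z_j)^2=D-M^2(z_j^2-\tau z_jz_{j+1}+z_{j+1}^2)
$$
does not depend on $j$. Call $z$ {\em admissible} if $Q(z)>0$ and, in the case
$d=4$, the number $-Q(z)$ is not a square in $\Q_2$. Then $|z_j|<1$ for all $j$.

\begin{lemma}\label{lem:circle}
There are integers $j_1<j_2<\cdots$ and a constant $C$ such that for all
admissible $z$ and all $n\in\N$
$$
\sum_{a=1}^n\sum_{b=n+1}^{2n}|f(z_{j_a})-f(z_{j_b})|^2\le Cn .
$$
\end{lemma}

\begin{proof}
For each of the finitely many $q\in\Z^d$ with $q\cdot q=D$ put
$\eta_0^q=\e_0$ and $\eta_1^q=(1,q)/M$. These are unit vectors with inner
product $\tau/2$. The recursion \eqref{eq:rec} therefore extends them to
equally spaced points $\eta_j^q\in\S^d(R)$, $j\in\Z$, on a great circle.

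Let $z$ be admissible, and choose $N\in U$ with $Nz_0,Nz_1\in\Z$. The integer
matrix
$$
\begin{pmatrix}D&N(Mz_1-z_0)\\ N(Mz_1-z_0)&N^2(1-z_0^2)\end{pmatrix}
$$
has determinant $N^2Q(z)$. By (A1) it is the Gram matrix of some
$q,m\in\Z^d$. The point $\xi=(z_0,m/N)\in\S^d(R)$ satisfies
$\xi\cdot\eta_j^q=z_j$ for $j=0,1$, and hence for all $j$. Consequently
$$
f(z_j)=\langle A(z),B_j\rangle
$$
in the finite direct sum $\bigoplus_qH$, where $B_j=(V(\eta_j^q))_q$, and $A(z)$
has $V(\xi)$ in place $q$ and zeros elsewhere.

The $B_j$ are bounded and independent of $z$. Choose a subsequence $B_{j_a}$
with a weak limit $B$, so sparse that
$|\langle B_{j_a}-B,B_{j_b}-B\rangle|\le2^{-b}$ for $a<b$. The Gram matrix of the
vectors $B_{j_a}-B$ has bounded row sums, so it is a bounded operator on
$\ell^2$. Since $\|A(z)\|\le1$, we obtain Bessel's inequality
$$
\sum_{a=1}^\infty|f(z_{j_a})-\langle A(z),B\rangle|^2\le C'
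$$
with $C'$ independent of $z$. The lemma follows with $C=2C'$.
\end{proof}

The commutative semigroup $U$ has an invariant mean, that is, a positive
normalized linear functional $\M$ on its bounded functions such that
$N\mapsto F(cN)$ and $N\mapsto F(N)$ have the same mean for every $c\in U$. It
gives mass one to each set $cU$, and it vanishes on functions tending to zero.

For $K,\Delta\in\N$ divide $[-1,1]$ into intervals of length $1/K$. We divide
the grid $N^{-1}\Z\cap[-1,1]$ into {\em cells}, according to the interval
containing $x$ and the class of $Nx$ modulo $\Delta$. Let $E_{K,\Delta}$ be the
operator of averaging over the cells. It depends on $N$, and it is an orthogonal
projection for $\|\cdot\|_N$.

\begin{lemma}\label{lem:step}
For every $\delta>0$ there are $K,\Delta\in\N$, with no prime factor of $\Delta$
in $U$, such that $\M\,\|f-E_{K,\Delta}f\|_N^2<\delta$.
\end{lemma}

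\begin{proof}
We first prove the estimate with $\Delta$ only required to be prime to a given
$P\in U$. Take the square $M$ divisible by $P$. For $0<\eps<1$ let $T_\eps$ be
the set of $x\in T$ with $1-x_\infty^2\ge\eps$ and, if $d=4$, also
$|1-x_2^2|_2\ge\eps$. The measure $|T\setminus T_\eps|$ tends to $0$ with $\eps$.

{\em Good sequences.} If $d\ge5$, put $K_0=1$ and call every admissible sequence
good. Let $d=4$ and $x\in\Z_2\setminus\{\pm1\}$. By (A4) there is $y\in\Z_2$
such that $Q=D(1-x^2)-y^2$ is a non-zero sum of three squares, and then $-Q$ is
not a square. The same $y$ gives the same valuation and square class of $Q$ for
nearby $x$. By compactness there is $\lambda$ such that $y$ can be chosen with
$2^\lambda\nmid Q$ whenever $|1-x^2|_2\ge\eps$. We put $K_0=2^{\lambda+2}$ and
call an admissible $z$ good if $2^\lambda\nmid Q(z)$.

In both cases, and for any $j$, a sequence is good if and only if $Q(z)>0$ and
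$(z_j,z_{j+1})$ lies in certain classes modulo $K_0R$. Moreover, if
$z_j\in T_\eps$ is given, then $z$ is good for all $z_{j+1}$ in the intersection
of some interval of length $\sqrt\eps$ with some class modulo $K_0R$. Put
$\kappa=\sqrt\eps/(2K_0)$.

{\em Choice of two indices.} With $C$ from Lemma~\ref{lem:circle}, take
$n\ge4C/(\kappa\eps)$ and put $l=j_n$. Let $\mathcal L_N$ be the group of
solutions of \eqref{eq:rec} with $z_l,z_{l+1}\in N^{-1}\Z$, and let
$\mathcal G_N$ be the set of its good elements. Then $|\mathcal G_N|\le4N^2$.
Sum the inequality of Lemma~\ref{lem:circle} over $\mathcal G_N$, divide by
$N^2$ and apply $\M$. It follows that there are indices $i\le l<j$, independent
of $N$, with
\begin{equation}\label{eq:pair}
\M\Big(N^{-2}\sum_{z\in\mathcal G_N}|f(z_i)-f(z_j)|^2\Big)\le\kappa\eps .
\end{equation}

{\em The pairs $(z_i,z_j)$.} Write $\tau=\tau_0/\tau_1$ in lowest terms. Since
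$M$ is a square, $\tau_1$ has the same prime factors as $M$. Put
$N_1=N\tau_1^{l-i}$ and $N_2=N\tau_1^{j-l-1}$. By induction from \eqref{eq:rec},
the numbers $N_1z_i$ and $N_2z_j$ are linear forms in $(Nz_l,Nz_{l+1})$ with
integer coefficients independent of $N$, and modulo $\tau_1$ these forms are
$$
\tau_0^{l-i}\,Nz_l\qquad\mbox{and}\qquad\tau_0^{j-l-1}\,Nz_{l+1}.
$$
So the absolute value $\Delta_0$ of their determinant is prime to $M$, and in
particular it is not zero. The number $\Delta=K_0\Delta_0$ is also prime to $M$.
The set $\{(z_i,z_j)\mid z\in\mathcal G_N\}$ thus consists of the points of
$N_1^{-1}\Z\times N_2^{-1}\Z$ which lie inside a fixed ellipse and for which
$(N_1z_i,N_2z_j)$ belongs to certain classes modulo $\Delta$.

Choose $K$ so large that, for large $N$, the squares of side $1/K$ which meet
the boundary of the ellipse contain at most $\kappa\eps N^2$ of these points.
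The other points form a disjoint union of products $\Gamma\times\Gamma'$, where
$\Gamma$ is a cell of the grid with denominator $N_1$. Write $E=E_{K,\Delta}$ for
this grid. Since the average over a cell is the best constant approximation,
$\sum_{x\in\Gamma}|f(x)-Ef(x)|^2\le\sum_{x\in\Gamma}|f(x)-f(x')|^2$ for every
$x'\in\Gamma'$. Hence, for large $N$,
\begin{equation}\label{eq:boxes}
\sum_{z\in\mathcal G_N}|f(z_i)-Ef(z_i)|^2
\le\sum_{z\in\mathcal G_N}|f(z_i)-f(z_j)|^2+4\kappa\eps N^2 .
\end{equation}

{\em The fibres of $z_i$.} The form $N_1z_i$ is non-zero modulo the primes
dividing $\tau_1$, by the above. It is non-zero modulo the other primes, because
the recursion is given by a matrix in $SL_2(\Z[1/\tau_1])$. So $z_i$ maps
$\mathcal L_N$ onto $N_1^{-1}\Z$. The pairs $(z_i,z_{i+1})$ form a lattice of
covolume $N^{-2}$. For fixed $z_i$ the number $z_{i+1}$ therefore runs through
an arithmetic progression with difference $N_1/N^2$, which is a unit of $R$ and
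tends to $0$. For large $N$, every $x\in T_\eps\cap N_1^{-1}\Z$ is consequently
equal to $z_i$ for at least $\kappa N^2/N_1$ good sequences. Together with
\eqref{eq:pair} and \eqref{eq:boxes} this gives
$$
\M\,\|f-Ef\|_{N_1}^2\le5\eps+4|T\setminus T_\eps| .
$$
By invariance of $\M$ we may replace $N_1$ by $N$. For small $\eps$ this is the
desired estimate.

{\em Removing all primes of $U$.} Apply the estimate with $P=1$ to get
$\Delta_1$. Apply it again, with $P$ the product of the primes in $U$ dividing
$\Delta_1$, to get $\Delta_2$. We may use the same $K$ in both cases, since
refining the cells decreases the error. The number
$\Delta=\gcd(\Delta_1,\Delta_2)$ has no prime factor in $U$. By the Chinese
remainder theorem, $E_{K,\Delta_1}E_{K,\Delta_2}f-E_{K,\Delta}f$ tends uniformly
to $0$ as $N\to\infty$. Finally,
$$
\|f-E_{K,\Delta_1}E_{K,\Delta_2}f\|_N\le
\|f-E_{K,\Delta_1}f\|_N+\|f-E_{K,\Delta_2}f\|_N ,
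$$
so $\M\,\|f-E_{K,\Delta}f\|_N^2<4\delta$.
\end{proof}

\begin{lemma}\label{lem:limit}
There are a Borel function $h:T\to[-1,1]$ and a sequence $N_\nu\in U$ with the
following properties. Every $c\in U$ divides $N_\nu$ for large $\nu$, and for
every $c\in U$ and every continuous $F$ on $T$
\begin{equation}\label{eq:limit}
\lim_{\nu\to\infty}\|f-F\|_{cN_\nu}=\|h-F\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $E_k$ be an operator from Lemma~\ref{lem:step} with $\delta=16^{-k}$. For
each $c\in U$, the set of $N$ with $\|f-E_kf\|_{cN}>2^{-k}$ has mass at most
$4^{-k}$. Since $\sum_{k\ge1}k4^{-k}<1$, we can choose $N_\nu$ divisible by all
$c\in U$ with $c\le\nu$, and such that
$$
\|f-E_kf\|_{cN_\nu}\le2^{-k},\qquad c\in U,\quad c\le k\le\nu .
$$
The modulus $\Delta$ of $E_k$ is prime to every element of $U$. The cells are
therefore the traces on the grid of a fixed finite partition of $T$, formed by
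intervals and classes modulo $\Delta\widehat R$. After passing to a subsequence,
we may assume for all $c\le k$ that $E_kf$, formed with denominator $cN_\nu$,
converges uniformly to a step function $h_{k,c}$ on $T$ with $|h_{k,c}|\le1$.
Then
$$
\limsup_\nu\|f-h_{k,c}\|_{cN_\nu}\le2^{-k},\qquad
\limsup_\nu\|f-h_{k,c}\|_{N_\nu}\le\sqrt c\,2^{-k}.
$$
The second inequality gives
$\|h_{k,c}-h_{k',c'}\|_2\le\sqrt c\,2^{-k}+\sqrt{c'}\,2^{-k'}$. So as
$k\to\infty$ the $h_{k,c}$ converge in $L^2(T)$ to a limit $h$ independent of
$c$. The first inequality now gives \eqref{eq:limit}.
\end{proof}

\begin{lemma}\label{lem:cont}
The function $h$ can be chosen continuous. Then $h(\xi\cdot\eta)$ is a positive
definite kernel on $X$, and $f-h\in\mathcal P(\S^d(R))$.
\end{lemma}

\begin{proof}
Let $\eta\in\S^d(R)$. By Lemma~\ref{lem:dom} with $s=d+1$, there are $c$ and $C$
such that $\int|F(\xi\cdot\eta)|\d\mu^N(\xi)\le C\|F\|_{cN}$. Letting
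$N\to\infty$, we get
\begin{equation}\label{eq:ac}
\int|F(\xi\cdot\eta)|\d\mu(\xi)\le C\|F\|_2
\end{equation}
for continuous $F$, and hence for Borel $F$. By Lemma~\ref{lem:X} this holds for
all $\eta\in X$. Define a self-adjoint Hilbert--Schmidt operator on real
$L^2(\mu)$ by
$$
\mathcal H\alpha(\eta)=\int\alpha(\xi)h(\xi\cdot\eta)\d\mu(\xi).
$$
It commutes with $\mathcal O$. As the orbits are open and $\mathcal O$ acts
continuously on $L^2(\mu)$, every $\mathcal H\alpha$ is a continuous function.

Let $\alpha$ be continuous. Approximate $h$ in $L^2(T)$ by continuous functions
$F$, and apply the two inequalities above to $f-F$ and $h-F$. By
\eqref{eq:limit} we find
$$
\lim_\nu\int\alpha(\xi)f(\xi\cdot\eta)\d\mu^{N_\nu}(\xi)=\mathcal H\alpha(\eta),
\qquad\eta\in\S^d(R).
$$
So the bounded vectors $\int\alpha V\d\mu^{N_\nu}$ converge weakly to some
$W_\alpha\in H$. For continuous $\alpha,\beta$ we have
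$$
\langle W_\alpha,V(\eta)\rangle=\mathcal H\alpha(\eta),\qquad
\langle W_\alpha,W_\beta\rangle
=\lim_\nu\int\beta\,\mathcal H\alpha\d\mu^{N_\nu}
=\int\beta\,\mathcal H\alpha\d\mu .
$$
Let $(\alpha_k)$ be a complete orthonormal system of eigenfunctions for the
non-zero eigenvalues $\lambda_k$ of $\mathcal H$. They are continuous. The last
formula shows that $\lambda_k>0$ and that the vectors
$\lambda_k^{-1/2}W_{\alpha_k}$ are orthonormal. The coordinates of $V(\eta)$
with respect to them are $\lambda_k^{1/2}\alpha_k(\eta)$. Therefore
$$
\mathcal C(\xi,\eta)=\sum_k\lambda_k\alpha_k(\xi)\alpha_k(\eta)
$$
converges for $\xi,\eta\in\S^d(R)$, and $f(\xi\cdot\eta)-\mathcal C(\xi,\eta)$ is
positive definite there. The sum of $\alpha_k^2$ over one eigenspace is constant
on each of the finitely many orbits, so the series converges uniformly on
$X\times X$. Thus $\mathcal C$ is continuous, positive definite and
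$\mathcal O$-invariant. It equals $h(\xi\cdot\eta)$ almost everywhere. By
invariance, for each $\eta$ this equality holds for almost all $\xi$.

We claim that $\mathcal C(\xi,\e_0)$ depends only on $\xi\cdot\e_0\in T$. By
continuity it suffices to change one component of $\xi$ at a time. For the real
component we use the stabilizer of $\e_0$ in $O(d+1,\R)$. For the component at
$p$, almost every choice of the other components gives a continuous function on
$\S^d(\Z_p)$ which is almost everywhere a function of the coordinate $\xi_0$.
Every point other than $\pm\e_0$ has a chart in which $\xi_0$ is one of the
coordinates and $\mu_p$ is a multiple of Haar measure. By Fubini's theorem and
continuity, the function takes the same value at any two such points with the
same $\xi_0$. The point $\pm\e_0$ is either alone in its fibre, or the limit of
points $(\pm1,p^j\omega)$ in that fibre, where $\omega\ne0$ and
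$\omega\cdot\omega=0$. So the function is constant on all fibres, and by
continuity this holds for every choice of the other components. The claim is
proved. Since $X$ is compact, $\mathcal C(\xi,\e_0)=\tilde h(\xi\cdot\e_0)$ with
$\tilde h$ continuous on $T$.

For $x\in N^{-1}\Z$ with $|x|<1$, the $\mu^N$-measure of $\{\xi_0=x\}$ is
$$
r_d(N^2(1-x^2))/r_{d+1}(N^2)\gg w(x)/N
$$
by (A2) and (A4). Here $w(x)=(1-x_\infty^2)^{d/2-1}$ if $d\ge5$, and
$w(x)=(1-x_\infty^2)|1-x_2^2|_2$ if $d=4$. The image of $\mu$ on $T$ therefore
dominates a multiple of $w(x)\d x$, and $w>0$ almost everywhere. Hence
$h=\tilde h$ almost everywhere on $T$. By \eqref{eq:ac} we have
$\mathcal C(\xi,\eta)=\tilde h(\xi\cdot\eta)$ almost everywhere, and so
everywhere.
\end{proof}

\begin{prop}\label{prop:scalar}
The function $g=f-h$ vanishes on $I_R\setminus\{\pm1\}$, and $g(1)\ge|g(-1)|$.
The continuous function $h$ depends only on $x_\infty$ if $d\ge5$, and only on
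$(x_\infty,x_2)$ if $d=4$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cont} we can write
$g(\xi\cdot\eta)=\langle V'(\xi),V'(\eta)\rangle$, and in particular
$g(1)\ge|g(-1)|$. By \eqref{eq:limit}, $\|g\|_{cN_\nu}\to0$ for all $c\in U$.

Fix $x\in I_R\setminus\{\pm1\}$, and let $Y_N$ be as in Lemma~\ref{lem:dom} with
$s=d$ and $r=1-x^2$. These sets are non-empty for $N=N_\nu$ and large $\nu$. Let
$W$ be a weak limit point of the averages of $V'(x,\omega)$ over
$\omega\in Y_{N_\nu}$. For any fixed $\omega'\in R^d$ with
$\omega'\cdot\omega'=r$, that lemma gives
$$
|\langle W,V'(x,\omega')\rangle|\le\limsup_\nu\frac1{|Y_{N_\nu}|}
\sum_{\omega\in Y_{N_\nu}}|g(x^2+\omega\cdot\omega')|=0 .
$$
But $W$ is in the closed span of the vectors $V'(x,\omega')$, so $W=0$. Each
$V'(x,\omega)$ has inner product $g(x)$ with $V'(\e_0)$. Hence
$g(x)=\langle W,V'(\e_0)\rangle=0$.

Since $h(\xi\cdot\eta)$ is positive definite on $X$, two points with
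$\xi\cdot\xi'=1$ correspond to the same vector in Hilbert space, so that
$h(\xi\cdot\eta)=h(\xi'\cdot\eta)$ for all $\eta\in X$. Let $p\notin U$, with
$p$ odd if $d=4$. By (A4) there is $\zeta\in\Z_p^{d-1}$ with
$\zeta\cdot\zeta=-1$. For $t\in\Z_p$, let $\xi,\xi',\eta$ have the
$p$-components $\e_0$, $(1,t,t\zeta)$, $\e_1$, and let $\xi$ and $\xi'$ agree in
all other components. Then $\xi\cdot\xi'=1$. The $p$-components of
$\xi\cdot\eta$ and $\xi'\cdot\eta$ are $0$ and $t$, while their other components
are equal and arbitrary. So $h$ does not depend on $x_p$. By continuity it is
independent of all these components simultaneously.
\end{proof}

\noindent{\it Proof of Theorems~\ref{thm:main} and \ref{thm:four}.}
For $d\ge5$ let $A$ be the zero ring, so that both theorems have the same form.
The kernel $\chi(\xi\cdot\eta)$ is the indicator of an equivalence relation and
is therefore positive definite. The stated expansions thus define members of
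$\mathcal P(\S^d(R),G)$, by the theorems of Schur and Schoenberg.

Conversely, let $f\in\mathcal P(\S^d(R),G)$. For $u_k\in G$ and $a_k\in\C$,
$$
f_a(x)=\sum_{k,l}a_k\overline{a_l}\,f(x,u_k^{-1}u_l)
$$
belongs to $\mathcal P(\S^d(R))$. By Proposition~\ref{prop:scalar}, or by
Lemma~\ref{lem:Q2} below when $A=\Q_2$, we have $f_a=h_a+g_a$. Here $h_a$ is
continuous on $[-1,1]\times A$, the function $g_a$ is supported at $\pm1$, and
$g_a(1)\ge|g_a(-1)|$. This decomposition is unique, because
$I_R\setminus\{\pm1\}$ is dense in $[-1,1]\times A$. By polarization, each
$f(\cdot,u)$ is a linear combination of functions $f_a$. Hence $f=h+g$, where
$h(x,y,u)$ is continuous in $(x,y)\in[-1,1]\times A$ and $g$ is supported at
$x=\pm1$. We have $g=(\psi_0+x\psi_1)\chi$ with
$$
\psi_0(u)=\tfrac12\big(g(1,u)+g(-1,u)\big),\qquad
\psi_1(u)=\tfrac12\big(g(1,u)-g(-1,u)\big),
$$
and the inequalities $g_a(1)\pm g_a(-1)\ge0$ say that $\psi_0$ and $\psi_1$ are
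positive definite.

The set $\S^d(R)$ is dense in $\S^d\times\S^d(A)$, by Lemma~\ref{lem:X} or the
proof of Lemma~\ref{lem:Q2}. Consider a quadratic form in $h$, with finitely many
points of $\S^d\times\S^d(A)\times G$ and coefficients $a_k$. Replace each point
by $m$ nearby points of $\S^d(R)\times G$ with the same group element and with
coefficients $a_k/m$, in such a way that no two of the new points of $\S^d(R)$
are equal or opposite. The new forms in $f$ and in $h$ differ only in the
diagonal terms, which contribute $O(1/m)$. It follows that $h$ defines a positive
definite kernel on $\S^d\times\S^d(A)\times G$.

Let $\varphi_n(y,u)$ be the coefficient of $c_n(d,x)$ in the orthogonal expansion
of $x\mapsto h(x,y,u)$. It is continuous in $y$. For $\zeta_k\in\S^d(A)$, the
function
$$
x\mapsto\sum_{k,l}a_k\overline{a_l}\,h(x,\zeta_k\cdot\zeta_l,u_k^{-1}u_l)
$$
is continuous and positive definite on $\S^d$. By Schoenberg's theorem its
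coefficients are non-negative and summable. This means that each $\varphi_n$
defines a positive definite kernel on $\S^d(A)\times G$, and that
$\sum\varphi_n(1,e)<\infty$. Since $|\varphi_n(y,u)|\le\varphi_n(1,e)$ and
$|c_n(d,x)|\le1$, the series $\sum\varphi_n(y,u)c_n(d,x)$ converges uniformly.
It has the same coefficients as $h$, so it equals $h$. Uniqueness follows from
the uniqueness of $h$.

Finally, let $d\ge5$ and let $f(1,\cdot)$ be continuous at $e$. The number
${\rm Re}\,(f(1,e)-f(1,u))$ is the sum of the non-negative numbers
${\rm Re}\,(\varphi(e)-\varphi(u))$, where $\varphi$ runs through $\psi_0$,
$\psi_1$ and the $\varphi_n$. So each of these tends to $0$ as $u\to e$, and a
positive definite function with this property is continuous.\hfill$\square$

\section{Dimension four}

We first prove the estimate needed for $s=4$ in Lemma~\ref{lem:dom}. The
argument is a standard mean value computation for class numbers.

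\begin{lemma}\label{lem:r3}
We have $\sum_{t^2<n}r_3(n-t^2)^2\ll n^{3/2}(n/\phi(n))^2$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put $Z=2\sqrt n$ and $k=n-t^2$, and let
$\rho_t(a)$ be the number of $b$ modulo $a$ with $a\mid b^2+k$. By Gauss's
formula \cite{Gr}, $r_3(k)$ is at most $12$ times the number of reduced binary
forms of discriminant $-4k$. Hence $r_3(k)\le12\sum_{a\le Z}\rho_t(a)$.

The function $\rho_t$ is multiplicative, with $\rho_t(p)\le2$ and
$\rho_t(p^j)\le4p^{j/2}$, and $\rho_t(p^j)\le4$ if $p\nmid k$. We use
\cite[Theorem 01]{HT}: if $\rho\ge0$ is multiplicative, with
$\sum_{p\le y}\rho(p)\log p\le B_1y$ for all $y$ and
$\sum_p\sum_{j\ge2}\rho(p^j)p^{-j}\log p^j\le B_2$, then
$$
\sum_{a\le Z}\rho(a)\le(B_1+B_2+1)\frac Z{\log Z}\sum_{a\le Z}\frac{\rho(a)}a .
$$
In our case $B_1\ll1$ and $B_2\ll1+\sum_{p\mid k}p^{-1}\log p\ll\Theta(k)$. Bound
the last sum by its Euler product. The higher prime powers contribute a factor
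$O(\Theta(k))$, and the primes above $y=Z^{1/16}$ contribute a bounded factor.
Therefore
\begin{equation}\label{eq:r3}
r_3(k)\ll\frac Z{\log Z}\,\Theta(k)^2P(t),\qquad
P(t)=\prod_{p\le y}\Big(1+\frac{\rho_t(p)}p\Big).
\end{equation}

We have $P(t)=\sum\rho_t(a)/a$ over the squarefree $a$ with all prime factors
$\le y$. Over the same range,
$$
\sum\frac{\rho_t(a)}a\log a\le P(t)\sum_{p\le y}\frac{2\log p}p\le2P(t)\log y .
$$
So the terms with $a\le y^4$ make up at least half of $P(t)$. In the fourth power
of their sum, every term is non-negative and periodic in $t$, with period at most
$y^{16}=Z$. Its sum over $|t|\le Z$ is $O(Z)$ times its mean value. Dropping the
condition $a\le y^4$ again, we get from the Chinese remainder theorem
$$
\sum_{|t|\le Z}P(t)^4\ll Z\prod_{p\le y}\frac1p\sum_{t\bmod p}
\Big(1+\frac{\rho_t(p)}p\Big)^4 .
$$
For odd $p$, the congruence $t^2-b^2\equiv n\pmod p$ has $p-1$ solutions if
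$p\nmid n$ and $2p-1$ solutions if $p\mid n$. The right-hand side is thus
$\ll Z(\log Z)^4(n/\phi(n))^4$. Now square \eqref{eq:r3}, sum over $t$, and use
the Cauchy--Schwarz inequality and \eqref{eq:Theta} with $j=8$.
\end{proof}

\begin{lemma}\label{lem:Q2}
Every $f\in\mathcal P(\S^4(\Q))$ can be written $f=h+g$, where $h$ is continuous
on $[-1,1]\times\Q_2$, $g$ is supported at $\pm1$, and $g(1)\ge|g(-1)|$.
\end{lemma}

\begin{proof}
Convergence of numbers and points refers here to $\R\times\Q_2$. Put
$X'=\S^4\times\S^4(\Q_2)$. In each factor, every point is the image of $\e_0$
under a reflection, and every rotation is a product of an even number of
reflections. Approximating the reflecting vectors by rational ones, we see that
$\S^4(\Q)$ is dense in $X'$, and $SO(5,\Q)$ is dense in
$SO(5,\R)\times SO(5,\Q_2)$.

Apply Proposition~\ref{prop:scalar} to the restriction of $f$ to the ring of
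fractions with odd denominator. This gives a decomposition $h_0+g$ of the
restriction, with $h_0$ continuous on $[-1,1]\times\Z_2$. In particular $f(x)$
tends to $h_0(1)$ as $x\to1$ with $x\ne1$.

Write $f(\xi\cdot\eta)=\langle V(\xi),V(\eta)\rangle$. For $\xi\in X'$ consider
sequences $\xi_i\to\xi$ in $\S^4(\Q)$ with $\xi_i\ne\xi$. Any two weak limit
points of $V(\xi_i)$, coming from the same or from different sequences, have
inner product $h_0(1)$. So they coincide, and we call their common value
$W(\xi)$. For $\xi,\eta\in X'$ and corresponding sequences we have
\begin{equation}\label{eq:W}
\langle W(\xi),W(\eta)\rangle=\lim_i\lim_jf(\xi_i\cdot\eta_j).
\end{equation}
This is close to $h_0(1)$ when $\xi\cdot\eta$ is close to $1$, so $W$ is
continuous in norm. The kernel \eqref{eq:W} is invariant under $SO(5,\Q)$, and
hence under its closure. By the anisotropy in (A4), $\xi\cdot\eta=\pm1$ forces
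$\eta=\pm\xi$ in $\S^4(\Q_2)$. Witt's theorem now shows that the kernel has the
form $h(\xi\cdot\eta)$. By anisotropy again, the surjection
$\xi\mapsto\xi\cdot\e_0$ from $X'$ to $[-1,1]\times\Q_2$ is proper, so $h$ is
continuous.

Let $\xi\ne\pm\eta$ be rational. We can choose $\xi_i\to\xi$, $\xi_i\ne\xi$, with
$\xi_i\cdot\eta=\xi\cdot\eta$. Namely, reflect $\xi$ in rational vectors
orthogonal to $\eta$ but not to $\xi$, which tend to a non-zero rational vector
orthogonal to both. This gives $\langle W(\xi),V(\eta)\rangle=f(\xi\cdot\eta)$.
The same construction for $\eta$ then gives $h(\xi\cdot\eta)=f(\xi\cdot\eta)$.
So $h=f$ on $I_\Q\setminus\{\pm1\}$. By density $h$ extends $h_0$, and therefore
$f-h=g$ at $\pm1$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{prop:sharp}.}
Let $f(x)=1$ if $x$ is a $2$-adic unit, and $f(x)=0$ otherwise. If
$\xi=(x,\omega)\in\S^4(\Q)$ and $x$ is a unit, then
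$\omega\cdot\omega=1-x^2\in8\Z_2$, so $\omega\in2\Z_2^4$ by (A4). Any two such
points have a unit as inner product. Since $O(5,\Q)$ is transitive on
$\S^4(\Q)$, the relation $f(\xi\cdot\eta)=1$ is an equivalence relation, and so
$f\in\mathcal P(\S^4(\Q))$. If $U$ contains an odd prime, then $f$ takes both
values on dense subsets of $I_R$. Moreover, the real parts of the powers of
$(3+4i)/5$ are $2$-adic units and their imaginary parts are not. Both families
are dense in $[-1,1]$ and consist of inner products of points in $\S^1(\Q)$.

There remains $R=\Z[1/2]$. The sets
$B_\xi=\{\zeta\in\S^4(\Q_2)\mid\zeta\cdot\xi\in\Z_2\}$ are open, and they are
compact by anisotropy. With respect to the $O(5,\Q_2)$-invariant measure on
$\S^4(\Q_2)$, the measure of $B_\xi\cap B_\eta$ is a positive definite kernel. By
Witt's theorem it has the form $f(\xi\cdot\eta)$. We have $f(0)>0$, because
$\xi\in B_\xi\cap B_\eta$ when $\xi\cdot\eta=0$. If $B_\xi\cap B_\eta$ is
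non-empty, we may move one of its points to $\e_0$, and then $\xi$ and $\eta$ lie
in the compact set $B_{\e_0}$. Hence $f(x)=0$ whenever $|x|_2$ is large enough,
and such $x\in\Z[1/2]$ are dense in $[-1,1]$.\hfill$\square$

\end{document}
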